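\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Fixed points of separable permutations and substitution-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use a size-biased Galton-Watson tree to determine how many fixed points a large
random separable permutation has and where they lie. Their number, divided by
$\log n$, converges to a Gamma distribution, and the proportion of derangements is
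asymptotic to $c/(\log n)^2$. This answers a question of Vatter and shows that the
generating function of separable derangements is not D-finite. We prove the same
results for a large family of substitution-closed classes.
\end{abstract}

\maketitle

\section{Introduction}

A permutation $\sigma$ contains the pattern $\alpha$ if some subsequence of $\sigma$
is in the same relative order as $\alpha$. A class $\cC$ is a set of permutations that
includes all patterns of its members, and $\cC_n$ is the set of its members of size
$n$. For $\alpha$ of size $d$, the substitution $\alpha[\eta_1,\dots,\eta_d]$ is
formed by replacing the $j$th point in the diagram of $\alpha$ with a copy of the
diagram of $\eta_j$. A permutation of size at least $4$ is simple if it is not a
substitution of smaller permutations. The separable permutations, which are those
avoiding $2413$ and $3142$, form the smallest class that contains $12$ and $21$ and is
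closed under substitution. We write $\fp(\sigma)$ for the number of fixed points of
$\sigma$, and call $\sigma$ a derangement if $\fp(\sigma)=0$.

Fixed points have been studied in detail for permutations avoiding a pattern of length
three \cite{EP,HRS2,HRS,MP,RSZ}. Much less is known about them for separable
permutations. Many subsets of this class have algebraic generating functions by a
theorem of Brignall, Huczynska and Vatter \cite{BHV}, but that theorem does not apply
to derangements. Vatter \cite[Problem 4.4 and Question 4.5]{V} asked for the generating
function of separable derangements and for their limiting proportion.
Dougherty-Bliss, Galv\'an, Polley and Shuster \cite{DGPS} computed $3000$ terms by
keeping track of occupied diagonals. They conjectured that the proportion tends to $0$
and, more precisely, that it decays like a power of $n$.

A uniformly random separable permutation has a Brownian scaling limit \cite{BBFGP},
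versions of which appear for many substitution-closed classes \cite{BBFGMP,BBFS}. It
also has a coordinatewise limit, found by Pinsky \cite{P}. Neither limit determines the
asymptotics of the number of fixed points, since these turn out to be spread over all
scales between $1$ and $n$.

Our approach comes from the work of Hoffman, Rizzolo and Slivken \cite{HRS} on
$321$-avoiding permutations. They encode the permutation by a conditioned Galton-Watson
tree, pass to its local limit, and read off the fixed points from the finite trees on
the two sides of the infinite spine. In their setting only the first vertex of the
spine contributes. In ours about $\sqrt n$ vertices do, and each has an offset given by
a random walk with $1/2$-stable tails. The resulting problem resembles critical
branching random walk in dimension four. From that subject we borrow the idea of
combining a first-visit identity with the concentration of a sum of Green functions.
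It goes back to Lawler \cite{L} and was developed for trees by Le Gall and Lin
\cite{LL} and Zhu \cite{Z}. Their theorems do not apply here, because our steps are
heavy-tailed and are determined by the tree itself.

Section \ref{bijection} recalls the encoding by trees from \cite{BBFS}, and Section
\ref{locallimit} gives a quantitative local limit theorem for it. Section \ref{walk}
studies the walk along the spine, and Section \ref{visits} estimates the probability
that a given diagonal is occupied. The main results are proved in Section
\ref{fixedpoints}.

Throughout, $\cC$ is a substitution-closed class containing $12$ and $21$. Let $\cS(u)$
be the generating function of its simple permutations and $R_\cS$ its radius of
convergence. We assume the standard condition of \cite{BBFGMP},
\begin{equation}\label{H}
\lim_{u\uparrow R_\cS}\,(1+\cS'(u))(1+u)^2>2 .
\end{equation}
It holds, in particular, whenever $\cC$ has finitely many simple permutations. Let
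$\kappa\in(0,R_\cS)$ solve $(1+\cS'(\kappa))(1+\kappa)^2=2$. Let $\Occ_{12}$ be the
sum, over simple $\alpha\in\cC$, of $\kappa^{|\alpha|-2}$ times the number of
occurrences of $12$ in $\alpha$, and define $\Occ_{21}$ likewise. Set
\[
p=\frac{1+(1+\kappa)^3\Occ_{12}}{2+(1+\kappa)^3(\Occ_{12}+\Occ_{21})},
\qquad \lambda=\frac{p}{2\pi(1-p)^2}.
\]
The number $p$ is the parameter of the scaling limit in \cite{BBFGMP}. For separable
permutations $\cS=0$, $p=1/2$ and $\lambda=1/\pi$.

Our first result describes the fixed points at the two ends of the permutation on a
logarithmic scale.

\begin{theorem}\label{main}
Let $(P_i)$ be the points of a Poisson process on $(0,1]$ with intensity $dt/t$, and
let $(\mathbf e_i)$ be an independent sequence of i.i.d.\ exponential variables of mean
$1$. Let $\mu=\lambda\sum_i P_i\mathbf e_i\,\delta_{P_i}$ and let $\mu'$ be an
independent copy of $\mu$. If $\sigma_n$ is uniformly distributed on $\cC_n$ then
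\[
\frac1{\log n}\left(\sum_{i\le n/2}\delta_{\frac{\log i}{\log n}}\cf_{\{\sigma_n(i)=i\}},\
\sum_{i>n/2}\delta_{\frac{\log(n+1-i)}{\log n}}\cf_{\{\sigma_n(i)=i\}}\right)
\overset{d}{\longrightarrow}(\mu,\mu')
\]
as pairs of finite measures on $[0,1]$ with the weak topology.
\end{theorem}

The total mass of $\mu$ is exponential, which gives the law of the number of fixed
points.

\begin{corollary}\label{count}
We have $\fp(\sigma_n)/\log n\overset{d}{\longrightarrow}\lambda(\mathbf e_1+\mathbf e_2)$.
For separable permutations the limit has density $\pi^2xe^{-\pi x}$ on $(0,\infty)$.
\end{corollary}

Let $b_n$ be the number of separable derangements of size $n$ and $s_n$ the number of
separable permutations. To our knowledge the best previous bounds are the following.

\begin{theorem}[{\cite[Theorem 12]{DGPS}}]
There is $c>0$ such that $cn^{-3/2}\le b_n/s_n\le 0.69$ for all large $n$.
\end{theorem}

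Corollary \ref{count} already shows that $b_n/s_n\to0$. Our second result gives the
rate.

\begin{theorem}\label{local}
For every $k\ge0$ there is a constant $c_k\in(0,\infty)$, depending on $\cC$, such that
\[
\P(\fp(\sigma_n)=k)\sim\frac{c_k}{(\log n)^2}.
\]
In particular, for some $c>0$,
\[
b_n\sim c\,\frac{(3+2\sqrt2)^n}{n^{3/2}(\log n)^2}.
\]
\end{theorem}

This answers \cite[Question 4.5]{V}, proves \cite[Conjecture 15]{DGPS}, and disproves
the power law of \cite[Conjecture 14]{DGPS}. The authors of \cite{DGPS} had cautioned
that their data could not easily separate a small power from a logarithm. We obtain the
constants $c_k$ as limits, and do not have a closed form for them. The negative power
of the logarithm also rules out an algebraic or D-finite answer to
\cite[Problem 4.4]{V}.

\begin{corollary}\label{dfinite}
For every $k\ge0$, the generating function of the permutations in $\cC$ with exactly
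$k$ fixed points is not D-finite. In particular, $(b_n)$ satisfies no nontrivial linear
recurrence with polynomial coefficients.
\end{corollary}

\section{A bijection between decorated trees and $\cC$}\label{bijection}

A permutation is indecomposable if it is not of the form $12[\eta_1,\eta_2]$. Every
member of $\cC$ is, in a unique way, a substitution of indecomposable members into an
increasing permutation. We encode the indecomposable ones by the packed trees of Borga,
Bouvel, F\'eray and Stufler \cite{BBFS}.

A \emph{gadget} is a permutation obtained by substituting increasing permutations into
a simple permutation of $\cC$. A \emph{packed tree} is a finite rooted plane tree in
which each internal vertex has $d\ge2$ children and is decorated either with a gadget
of size $d$ or with the symbol $*$. We call $d$ the size of the decoration. Each
decoration is read as a permutation of size $d$. A gadget is read as itself. A $*$ is
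read as increasing if the parent is a $*$ read as decreasing, and as decreasing
otherwise. A leaf represents the permutation $1$, and an internal vertex represents the
substitution of its children into its decoration. For separable permutations there are
no gadgets, and the readings simply alternate.

\begin{lemma}[{\cite[Section 2]{BBFS}}]
This construction is a bijection from packed trees with $n$ leaves to the
indecomposable members of $\cC_n$.
\end{lemma}

This is the substitution decomposition of \cite{AA}, with each simple vertex merged
with its increasing children. Note that a subtree is read as it would be on its own
unless its parent is read as decreasing.

The generating function of packed trees by leaves satisfies
\[
T(z)=z+A(T(z)),\qquad A(t)=\frac{t^2}{1-t}+\cS\Big(\frac t{1-t}\Big),
\]
and that of $\cC$ is $T/(1-T)$. By \eqref{H}, $\tau=\kappa/(1+\kappa)$ lies strictly
inside the disc of convergence of $A$, and $A'(\tau)=1$. Put
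\[
\rho=\tau-A(\tau),\qquad \xi=\rho/\tau,\qquad
v=\tau A''(\tau)=\kappa\big(4+(1+\kappa)^3\cS''(\kappa)\big).
\]
By singular inversion \cite[Theorem VI.6]{FS}, $T$ has radius of convergence $\rho$,
has no other singularity of modulus $\rho$, and near $\rho$ is an analytic function of
$\sqrt{1-z/\rho}$ with
\begin{equation}\label{sing}
T(z)/\tau=1-\sqrt{2\xi/v}\,\sqrt{1-z/\rho}+O(1-z/\rho).
\end{equation}
Writing $w_n=\tau^{-1}\rho^n[z^n]T(z)$, singularity analysis gives, for some $c>0$,
\begin{equation}\label{wn}
w_n=cn^{-3/2}(1+O(1/n)),\qquad |\cC_n|\rho^n=\tau(1-\tau)^{-2}w_n(1+O(1/n)).
\end{equation}
For separable permutations $1/\rho=3+2\sqrt2$.

The \emph{displacement} of the $i$th entry of $\sigma$ is $\sigma(i)-i$. It equals the
number of inversions that the entry forms with later entries minus the number it forms
with earlier ones. Hence an entry with displacement $x$ in $\eta_j$ has displacement
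$x+Y_j$ in $\alpha[\eta_1,\dots,\eta_d]$, where
\begin{equation}\label{shift}
Y_j=\sum_{i>j,\ \alpha(i)<\alpha(j)}|\eta_i|\ -\sum_{i<j,\ \alpha(i)>\alpha(j)}|\eta_i|.
\end{equation}

\section{The Local Limit Theorem}\label{locallimit}

From now on $c$ and $C$ denote positive constants that depend only on $\cC$ and may
change from line to line. Constants $C_r$ may also depend on $r$.

Let $\cT$ be the random packed tree in which, independently, each vertex is a leaf with
probability $\xi$ and carries any given decoration of size $d$ with probability
$\tau^{d-1}$. This is a critical Galton-Watson tree whose offspring distribution has
exponential tails. If $\bt$ has $n$ leaves then $\P(\cT=\bt)=\rho^n/\tau$. Let $\Pi$ be
the permutation encoded by $\cT$. Then $\P(|\Pi|=n)=w_n$, and given its size $\Pi$ is a
uniformly random indecomposable member of $\cC$.

The size-biased version of $\cT$ \cite{K} is an infinite stack of i.i.d.\ \emph{levels}.
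A level consists of a decoration and a distinguished child, each such pair of size $d$
having probability $\tau^{d-1}$, together with independent copies of $\cT$ at the other
children. The next level is attached at the distinguished child. A level is decorated
with $*$ with probability $a=(1-\tau)^{-2}-1$.

Since $*$ has two readings, we group the levels, starting from the root, into
\emph{links}. A link is either a single gadget level, or a $*$ level together with the
level that follows it. The last level of a link is never read as decreasing, so the
links, with their readings, are i.i.d.

We view a link as a substitution $\alpha[\eta_1,\dots,\eta_D]$ in which one argument,
the \emph{hole} $o$, is left open. We call $(\alpha,o)$ the \emph{skeleton} and the
$\eta_j$, $j\ne o$, the \emph{blocks}. For a link with two levels, $\alpha$ is obtained
by substituting the second decoration at the distinguished entry of the first. The size
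$D$ has exponential tails. An index $j\ne o$, or its block, is called
\begin{itemize}
\item \emph{left} if $j<o$ and $\alpha(j)<\alpha(o)$,
\item \emph{right} if $j>o$ and $\alpha(j)>\alpha(o)$,
\item \emph{crossing} if it forms an inversion with $o$.
\end{itemize}
Define $Y_j$ by \eqref{shift}, and call $X=Y_o$ the \emph{step} of the link. We will
use two facts repeatedly.
\begin{enumerate}
\item[(F1)] Given the skeleton, the blocks are independent and their sizes are
distributed like $|\Pi|$. The left and right blocks are distributed like $\Pi$, because
every block attached to a decreasing level is crossing.
\item[(F2)] Given the skeleton, $X$ depends only on the crossing blocks. If $j$ is
left, $Y_j$ depends only on the crossing blocks and the left blocks other than
$\eta_j$. The same holds on the right. This is because a left index and a right index
never form an inversion.
\end{enumerate}

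Given the decoration of a level, its distinguished child is uniform. So the expected
numbers of left and of right blocks in a link have a common value $\nu$, and the
expected numbers of crossing blocks before and after the hole have a common value
$\nu'$. A link has $1+a$ levels on average, so $2(\nu+\nu')=(1+a)v$. The decreasing
level contributes $\sum_{i,j\ge0}i\tau^{i+j}=(1+a)\kappa$ to $\nu'$, and gadget levels
contribute $(1+a)\tau(1-\tau)^{-4}\Occ_{21}$. Thus
$\nu'=(1+a)\kappa(1+(1+\kappa)^3\Occ_{21})$. Since
$\cS''(\kappa)=2(\Occ_{12}+\Occ_{21})$, we obtain
\begin{equation}\label{lambda}
p=\frac{\nu}{\nu+\nu'},\qquad \lambda=\frac{\nu(1+a)v}{4\pi(\nu')^2}.
\end{equation}

Take i.i.d.\ links numbered $1,2,\dots$, and write $D_k$, $X_k$, $Y_{k,j}$ for their
data. We add an independent link $0$ of one of two kinds. In both, the skeleton has $i$
entries before the hole and $j$ after it with probability $(1-\tau)^2\tau^{i+j}$,
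$i,j\ge0$, and the blocks come from independent copies of $\cT$. In a \emph{root link}
the skeleton is increasing, so $X_0=0$. In a \emph{leaf link} it is decreasing and is
read as a decreasing level. Let
\[
S_k=X_0+X_1+\dots+X_k,\qquad S_{-1}=0,
\]
and let $N_k$ be the total size of the blocks in links $0,\dots,k$. Since
$\E\min(|\Pi|,y)\le C\sqrt y$, Markov's inequality gives
\begin{equation}\label{tail}
\P(|S_k|>y)\le\P(N_k>y)\le Ck/\sqrt y\qquad(k\ge1,\ y>0).
\end{equation}

Suppose that link $0$ is a root link and that $N_m\le n/4$. Let $\eta$ be, given the
links, a uniformly random indecomposable member of $\cC_{n-N_m}$. Put $\eta$ in the
hole of link $m$, put the result in the hole of link $m-1$, and continue down to link
$0$. Call the resulting permutation $\sigma_{n,m}$. If $N_m>n/4$, give $\sigma_{n,m}$ a
cemetery value.

\begin{lemma}\label{coupling}
For $n,m\ge1$, the total variation distance between $\sigma_n$ and $\sigma_{n,m}$ is at
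most $Cm/\sqrt n$.
\end{lemma}

\begin{proof}
A permutation $\sigma\in\cC_n$ arises from at most one choice of links $0,\dots,m$ and
$\eta$, because in its forest of packed trees the spine must follow the vertices that
have more than $n/2$ leaves among their descendants. A given choice of links with total
size $N\le n/4$ has probability $(1-\tau)^2\rho^N$. Given the links, a choice of $\eta$
has probability $\rho^{n-N}/(\tau w_{n-N})$. By \eqref{wn} we have
$w_n\le(1+C/n)w_{n-N}$, and hence $\P(\sigma_{n,m}=\sigma)\le(1+C/n)/|\cC_n|$. The
distance is therefore at most $C/n+\P(N_m>n/4)$, and \eqref{tail} applies.
\end{proof}

The same links describe $\Pi$ as seen from one of its entries. Let link $0$ be a leaf
link. Put a single entry in its hole, put the result in the hole of link $1$, and
continue up to link $m$. This produces a permutation $\Pi_m$ with a distinguished entry
$o_m$, whose displacement is $S_m$.

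\begin{lemma}\label{manytoone}
For every nonnegative function $\Phi$,
\[
\E\sum_{i\le|\Pi|}\Phi(\Pi,i)=\xi(1+a)\sum_{m\ge0}\E\,\Phi(\Pi_m,o_m).
\]
\end{lemma}

\begin{proof}
A packed tree $\bt$ with a distinguished leaf is a finite sequence of levels, and
$\P(\cT=\bt)$ is $\xi$ times the product of their probabilities. Grouping from the root
gives $m\ge0$ links, followed either by nothing or by one unpaired $*$ level, which is
read as decreasing. The weight of this remainder is $1+a$ times its probability as a
leaf link.
\end{proof}

\section{The walk along the spine}\label{walk}

In this section link $0$ may be of either kind unless we say otherwise. Write
$\br{x}=2+|x|$ and $\gamma(x)=\br{x}^{-1/2}$, and let $\|\cdot\|_r$ be the $L^r$ norm.
Set $\beta=2\nu'\sqrt{\xi/v}$ and $b=1/(\beta\sqrt{2\pi})$. Let
$G(x)=\sum_{k\ge0}\P(S_k=x)$, and write $G_0$ for this function when $S_0=0$.

\begin{lemma}\label{fourier}
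For $k\ge0$ and $x\in\Z$,
\begin{equation}\label{point}
\P(S_k=x)\le\frac{C}{k^2+\br{x}},
\end{equation}
and the same bound holds for a sum of $k$ independent copies of $|\Pi|$. Moreover
$G(x)=b\gamma(x)+O(\gamma(x)^2)$, and there is a function $\psi$ with
\[
\psi(x)=2b^2\log\br{x}+O(1),\qquad \E\psi(x+X)-\psi(x)=G_0(x).
\]
\end{lemma}

\begin{proof}
The characteristic function $\chi(t)=T(\rho e^{it})/\tau$ of $|\Pi|$ is a smooth
function of $\sqrt t$ for $0\le t\le\pi$. That of $X$ is
$\varphi(t)=\E[\chi(-t)^{I}\chi(t)^{J}]$, where $I$ and $J$ count the crossing blocks
before and after the hole. These have exponential tails, so $\varphi$ is also smooth in
$\sqrt t$, as is the characteristic function $\varphi_0$ of $S_0$. From \eqref{sing}
and $\E I=\E J=\nu'$ we get
\[
\varphi(t)=1-\beta|t|^{1/2}+O(|t|).
\]
Since $X$ takes the values $1$ and $2$ with positive probability, it follows that
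$|\varphi(t)|\le e^{-c|t|^{1/2}}$ on $[-\pi,\pi]$. Also
$|\varphi'(t)|+|\varphi_0'(t)|\le C|t|^{-1/2}$. Fourier inversion gives
$\P(S_k=x)\le C/(k+1)^2$, and one integration by parts gives
\[
|x|\,\P(S_k=x)\le C\int_0^\pi(k+1)e^{-ck\sqrt t}\,t^{-1/2}\,dt\le C.
\]
This proves \eqref{point}. The same argument applies to $\chi$.

The function $G$ is the sequence of Fourier coefficients of $\varphi_0/(1-\varphi)$.
This differs from $\beta^{-1}|t|^{-1/2}$ by a function of bounded variation, whose
coefficients are $O(1/\br{x})$. For $x\ne0$ the coefficients of $|t|^{-1/2}$ are
$(2\pi|x|)^{-1/2}+O(1/|x|)$, which gives the estimate for $G$. Finally, let
\[
\psi(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos tx}{|1-\varphi(t)|^2}\,dt.
\]
The estimate for $\psi$ follows from
$|1-\varphi(t)|^{-2}=\beta^{-2}|t|^{-1}+O(|t|^{-1/2})$. The difference
$\E\psi(x+X)-\psi(x)$ is the real part of
$\frac1{2\pi}\int_{-\pi}^\pi e^{itx}(1-\varphi(-t))^{-1}dt=G_0(x)$.
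\end{proof}

From \eqref{tail} and \eqref{point} we obtain, for $k\ge1$ and all $x$,
\begin{equation}\label{moments}
\E\gamma(x+S_k)\le\frac Ck,\qquad \E\gamma(x+S_k)^2\le\frac{C\log(k+1)}{k^2},\qquad
\big\|\log\br{S_k}-2\log k\big\|_r\le C_r.
\end{equation}
For the first two bounds, split according to whether $|x+S_k|\le k^2$.

Let $g(x)$ be the expected number of entries of $\Pi$ with displacement $x$. By Lemma
\ref{manytoone}, $g=\xi(1+a)G$ when link $0$ is a leaf link. With $b'=\xi(1+a)b$,
Lemma \ref{fourier} and \eqref{lambda} give
\begin{equation}\label{g}
g(x)=b'\gamma(x)+O(\gamma(x)^2),\qquad 2\nu bb'=\lambda.
\end{equation}

We need to sum $g$ over the blocks along the spine, in both directions. To cover all
cases at once, fix a side (left or right), let $\tilde g(y)$ be either $g(y)$ or
$g(-y)$, and let $V_{k,j}$ be either $Y_{k,j}$ or $X_k-Y_{k,j}$. With $j$ running over
the blocks of link $k$ on the chosen side, define
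\begin{equation}\label{F}
f_k(x)=\sum_j\tilde g(x+S_{k-1}+V_{k,j}),\qquad F_m(x)=\sum_{k=1}^mf_k(x).
\end{equation}
Given the skeleton, $V_{k,j}$ is a signed sum of at most $D_k$ independent copies of
$|\Pi|$. If it equals $y\ne0$, one of these is at least $|y|/D_k$. Conditioning on the
others and using \eqref{wn} bounds the probability of this by
$CD_k^{5/2}\br{y}^{-3/2}$. Therefore, for $r\ge0$,
\begin{equation}\label{V}
\E\big[D_k^r\,\#\{j:V_{k,j}=y\}\big]\le C_r\br{y}^{-3/2}.
\end{equation}

\begin{lemma}\label{sums}
Let $r\ge2$ be an integer.
\begin{enumerate}
\item[(i)] If $S_0=0$ then $\|F_m(x)\|_r\le C_r\log(2+m^2/\br{x})$.
\item[(ii)] For $m\ge2$, $\|F_m(0)-2\lambda\log m\|_r\le C_r\sqrt{\log m}$.
\item[(iii)] If $0<q\le1$ and $B$ is an event with $\P(B)\le q$, then for $m\ge0$,
\[
\E[1+F_m(0);B]\le Cq\log^3((m+2)/q).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use Kac's moment bound. If $(a_k)$ is nonnegative and adapted to $(\mathcal F_k)$,
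and $\E[\sum_{i\ge k}a_i\mid\mathcal F_k]\le K$ for all $k$, then
\begin{equation}\label{kac}
\E\Big(\sum_k a_k\Big)^r\le r!\,K^{r-1}\,\E\sum_k a_k.
\end{equation}
To see this, expand the power, order the indices, and sum over the largest one first.
By H\"older's inequality $\sum_y\gamma(y-x)\gamma(y)^2\le\sum_y\gamma(y)^3<\infty$, so
\eqref{kac} gives
\begin{equation}\label{squares}
\sup_x\Big\|\sum_{k\ge0}\gamma(x+S_k)^2\Big\|_r\le C_r.
\end{equation}

Splitting the sums at $|y|=|z|/2$ shows that
\[
\sum_y\br{y}^{-3/2}|\gamma(z+y)-\gamma(z)|+\sum_y\br{y}^{-3/2}\gamma(z+y)^2\le C\gamma(z)^2.
\]
Let $\mathcal F_k$ be generated by links $0,\dots,k$, and put $z=x+S_{k-1}$. The last
bound, \eqref{g} and \eqref{V} give
\begin{equation}\label{onestep}
\E[f_k(x)\mid\mathcal F_{k-1}]=\nu b'\gamma(z)+O(\gamma(z)^2),\qquad
\E[f_k(x)^r\mid\mathcal F_{k-1}]\le C_r\gamma(z)^2.
\end{equation}
The Burkholder-Rosenthal inequality \cite{B} states that martingale differences $d_k$
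satisfy
\[
\E\Big|\sum d_k\Big|^r\le C_r\,\E\Big(\sum\E[d_k^2\mid\mathcal F_{k-1}]\Big)^{r/2}
+C_r\sum\E|d_k|^r.
\]
Apply it to $d_k=f_k(x)-\E[f_k(x)\mid\mathcal F_{k-1}]$. By \eqref{squares} and
\eqref{onestep},
\begin{equation}\label{reduce}
\|F_m(x)-\nu b'\Gamma_m(x)\|_r\le C_r,\qquad\text{where }\
\Gamma_m(x)=\sum_{k=0}^{m-1}\gamma(x+S_k).
\end{equation}

(i) Let $J_y=\#\{k\ge0:\br{x+S_k}\le y\}$. The estimate for $G_0$ gives
$\E J_y\le C\sqrt y\,\min(1,y/\br{x})^{1/2}$. By \eqref{kac} with $K=C\sqrt y$,
\[
\|J_y\|_r\le C_r\sqrt y\,\min(1,y/\br{x})^{1/(2r)}.
\]
Now $\Gamma_m(x)\le C+C\sum_yJ_y/\sqrt y$, where $y$ runs over the powers of two up to
$m^2$. Hence $\|\Gamma_m(x)\|_r\le C_r\log(2+m^2/\br{x})$, and (i) follows from
\eqref{reduce}.

(ii) The process $M_k=\psi(S_k)-\psi(S_0)-\sum_{i=0}^{k-1}G_0(S_i)$ is a martingale.
By \eqref{moments}, $\psi(S_k)-4b^2\log k$ is bounded in $L^r$ for $k\ge1$, and by
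\eqref{tail} so is $\psi(S_0)$. Let $1\le k\le k'\le2k$. By the bound on $\Gamma$ just
proved, the conditional $L^r$ norm of $\sum_{k\le i<k'}G_0(S_i)$ given $S_k$ is at most
$C_r\log(2+k^2/\br{S_k})$, which is itself bounded in $L^r$ by \eqref{moments}. So
$\|M_{k'}-M_k\|_r\le C_r$. Cutting at powers of two writes $M_m$ as a sum of
$O(\log m)$ martingale differences that are bounded in $L^r$. The Burkholder-Rosenthal
and Minkowski inequalities then give $\|M_m\|_r\le C_r\sqrt{\log m}$. With
\eqref{squares} this yields
\[
\|\Gamma_m(0)-4b\log m\|_r\le C_r\sqrt{\log m},
\]
and (ii) follows from \eqref{reduce} and \eqref{g}.

(iii) Let $m\ge1$. The variables $a_k=f_k(0)/D_k$, $1\le k\le m$, are bounded by a
constant. By \eqref{moments} they satisfy the hypothesis of \eqref{kac} with
$K=C\log(m+2)$, so $\|\sum a_k\|_{2r}\le Cr\log(m+2)$. The exponential tails of $D_k$
give $\|\max_{k\le m}D_k\|_{2r}\le Crm^{1/r}$. Hence
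$\|F_m(0)\|_r\le Cr^2m^{1/r}\log(m+2)$ with $C$ independent of $r$. Now apply
H\"older's inequality with $r=1+\lceil\log((m+2)/q)\rceil$.
\end{proof}

\section{Visits to a diagonal}\label{visits}

Mark each entry of $\Pi$ independently with probability $s\in(0,1]$. Let $h_s(x)$ be
the probability that some marked entry has displacement $x$. Clearly
$h_s(x)\le sg(x)$. The proof of the next lemma follows the strategy of
\cite{L,LL,Z}.

\begin{lemma}\label{hit}
Uniformly in $s\in(0,1]$ and $x\in\Z$,
\[
h_s(x)=\frac{s\,g(x)}{1+s\lambda\log\br{x}}\Big(1+O\big((\log\br{x})^{-1/4}\big)\Big).
\]
In particular $h_1(x)\le C\gamma(x)/\log\br{x}$.
\end{lemma}

\begin{proof}
Put $\ell=\log\br{x}$. We may assume that $|x|$ is large. Let link $0$ be a leaf link,
and mark the entries of $\Pi_m$ other than $o_m$ independently with probability $s$.
Let $E_m$ be the event that no marked entry before $o_m$ has the same displacement as
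$o_m$. Let $R_m$ be the number of marked entries after $o_m$ that do. Applying Lemma
\ref{manytoone} to the first marked entry with displacement $x$ gives
\begin{align}
h_s(x)&=s\xi(1+a)\sum_{m\ge0}\P(S_m=x,\,E_m),\label{first}\\
s\,g(x)&=s\xi(1+a)\sum_{m\ge0}\E[1+R_m;\,S_m=x,\,E_m].\label{second}
\end{align}

Two entries with the same displacement cannot form an inversion. So only entries of left
blocks matter for $E_m$, and only entries of right blocks for $R_m$. An entry in such a
block $j$ of link $k$ has the same displacement as $o_m$ exactly when its displacement
within the block is $S_k-Y_{k,j}$. By (F1) and (F2), given the skeletons, a right block
and its marks are independent of the collection consisting of $E_m$, the walk, and its
own shift $Y_{k,j}$. In \eqref{second} we may therefore replace $R_m$ by $sU_m$, where
\[
U_m=\sum_{k=1}^m\ \sum_{j\text{ right}}g(S_k-Y_{k,j}).
\]
This is $F_m(0)$ with $\tilde g=g$ and $V_{k,j}=X_k-Y_{k,j}$.

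Let $B_m=\{S_m=x,\ |U_m-\lambda\ell|>\ell^{3/4}\}$. We claim that
\begin{equation}\label{bad}
\sum_{m\ge0}\E[1+U_m;B_m]\le C\gamma(x)\ell^{-2}.
\end{equation}
By \eqref{point} and Lemma \ref{sums}(iii), the $m$th term is at most
$C\log^3(m+|x|)/(m^2+|x|)$. This is enough for the sum over all $m$ outside the
interval $[\,|x|^{1/2}\ell^{-5},\,|x|^{1/2}\ell^{5}\,]$.

For $m$ in this interval put $m'=\lfloor m/2\rfloor$, so that
$2\log m'=\ell+O(\log\ell)$. By Lemma \ref{sums}(ii) with $r=40$, the event
$|U_{m'}-\lambda\ell|>\ell^{3/4}/2$ has probability $O(\ell^{-10})$. It is determined
by links $0,\dots,m'$. When $S_m=x$, the difference $U_m-U_{m'}$ equals
\[
U'=\sum_{k=m'+1}^m\ \sum_{j\text{ right}}g\Big(x-\sum_{i=k+1}^mX_i-Y_{k,j}\Big).
\]
Reversing the order of these links shows that $U'$ is distributed like $F_{m-m'}(-x)$
with $S_0=0$, $\tilde g(y)=g(-y)$ and $V_{k,j}=Y_{k,j}$. By Lemma \ref{sums}(i),
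$\|U'\|_r\le C_r\log\ell$, so the event $U'>\ell^{3/4}/2$ also has probability
$O(\ell^{-10})$. It is determined by links $m'+1,\dots,m$. Given either event,
\eqref{point} applied to the other half of the links shows that $S_m=x$ has probability
at most $C/m^2$. Thus $\P(B_m)\le C\ell^{-10}m^{-2}$, and Lemma \ref{sums}(iii) bounds
the $m$th term of \eqref{bad} by $C\ell^{-7}m^{-2}$. Summing over the interval proves
the claim.

Divide \eqref{second} by $s$, replace $U_m$ by $\lambda\ell$ using \eqref{bad}, and
compare with \eqref{first}. The result is
\[
g(x)=\big(1+s\lambda\ell+O(s\ell^{3/4})\big)\frac{h_s(x)}s+O(\gamma(x)/\ell).
\]
Since $g(x)\ge c\gamma(x)$ for large $|x|$, the lemma follows.
\end{proof}

We also need a bound for permutations of a given size. Let link $0$ be a root link and
suppose $N_m\le n/4$. The entries of $\sigma_{n,m}$ are of three kinds.
\begin{enumerate}
\item[(D1)] An entry of a left or right block $j$ of link $k$ has its displacement
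within the block shifted by $S_{k-1}+Y_{k,j}$.
\item[(D2)] An entry of $\eta$ has its displacement within $\eta$ shifted by $S_m$.
\item[(D3)] An entry of a crossing block forms an inversion with every entry of $\eta$,
and these all lie on one side of it. Its displacement has absolute value at least
$n-2N_m\ge n/2$.
\end{enumerate}

\begin{lemma}\label{finite}
If $n$ is large and $n(\log n)^{-13}\le|x|<n/2$, then $\sigma_n$ has an entry with
displacement $x$ with probability at most $C(\log n)^{-1/4}$. The same holds for a
uniformly random indecomposable member of $\cC_n$.
\end{lemma}

\begin{proof}
By \eqref{wn} the proportion of indecomposable permutations in $\cC_n$ is bounded
below, so it suffices to treat $\sigma_n$. Put $\ell=\log n$ and
$m=\lfloor\sqrt n\,\ell^{-1/4}\rfloor$. By Lemma \ref{coupling} we may work with
$\sigma_{n,m}$ on the event $N_m\le n/4$. By (D3) crossing blocks do not contribute.

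The expected number of left and right blocks is at most $Cm$. By \eqref{V} and the
estimate for $G_0$, the expected number of them with $S_{k-1}+Y_{k,j}=y$ is at most
$C\gamma(y)$. By (F1) and (F2) each of them is independent of its own shift. So the
probability that one of them contains an entry with displacement $x$ is at most
\[
C\sum_{|y|\le n}h_1(y)\gamma(x-y)+\frac{Cm}{\sqrt n}
\le Cn^{1/4}\gamma(x)+\frac C\ell\sum_{|y|\le n}\gamma(y)\gamma(x-y)+C\ell^{-1/4}.
\]
Here we used Lemma \ref{hit} and separated the terms with $|y|\le\sqrt n$. The last sum
is at most $C\log(2+n/|x|)\le C\log\ell$, so the total is $O(\ell^{-1/4})$.

It remains to treat $\eta$. Condition on the skeletons and the crossing blocks, which
determine $S_m$. By Chebyshev's inequality there are at least $\nu m$ left and right
blocks, except with probability $O(1/m)$. In that case Lemma \ref{fourier} shows that
$N_m$ takes each value with conditional probability at most $C/m^2$. The conditional
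probability that $\eta$ has an entry with displacement $y=x-S_m$ is then at most
\[
\frac C{m^2}\sum_{3n/4\le n'\le n}
\frac{\P(|\Pi|=n',\ \Pi\text{ has an entry with displacement }y)}{w_{n'}}
\le\frac{Cn^{3/2}}{m^2}\,h_1(y).
\]
By \eqref{point} and Lemma \ref{hit},
\[
\E h_1(x-S_m)\le\frac C{m^2}\sum_{|y|\le m^2}h_1(y)+\sup_{|y|>m^2}h_1(y)\le\frac C{m\log m}.
\]
Since $n^{3/2}/(m^3\log m)=O(\ell^{-1/4})$, this completes the proof.
\end{proof}

\section{Application to fixed points}\label{fixedpoints}

In this section link $0$ is a root link. Let $Z^L_k$ be the total number of entries in
the left blocks $j$ of link $k$ whose displacement within the block is
\[
y_{k,j}=-S_{k-1}-Y_{k,j}.
\]
Define $Z^R_k$ in the same way on the right, and let $Z_k=Z_k^L+Z_k^R$. By (D1) these
entries are fixed points of $\sigma_{n,m}$ whenever $k\le m$ and $N_m\le n/4$, so we
call them the fixed points of the links.

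Take
\[
m(n)=\lfloor\sqrt n/(\log n)^4\rfloor.
\]
For $m=m(n)$, \eqref{tail} and \eqref{point} show that the links satisfy $N_m\le n/4$
and $|S_m|\ge m^2(\log n)^{-4}$, except with probability $O((\log n)^{-4})$. Given any
such links, $|S_m|\le n/4<|\eta|/2$. By (D2) and Lemma \ref{finite}, $\eta$ then
contributes a fixed point with conditional probability $O((\log n)^{-1/4})$. Together
with (D3) and Lemma \ref{coupling}, this has two consequences. First, $\sigma_n$ can be
coupled with the links so that, with probability tending to one, its fixed points are
exactly those of links $0,\dots,m(n)$. Second, for $0\le z\le1$ and with $0^0=1$,
\begin{equation}\label{transfer}
\E z^{\fp(\sigma_n)}=\big(1+O((\log n)^{-1/4})\big)\,\E z^{Z_0+\dots+Z_{m(n)}}
+O((\log n)^{-4}).
\end{equation}

Let $\omega$ consist of the skeletons and crossing blocks of all the links. By (F1) and
(F2), the variables $Z^L_k,Z^R_k$, $k\ge0$, are independent given $\omega$. Put
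\[
K^L_k(s)=1-\E\big[(1-s)^{Z^L_k}\mid\omega\big],
\]
and define $K^R_k(s)$ likewise.

\begin{lemma}\label{product}
Fix $\theta>1$. Let $m$ be large, $m\le m'\le m^\theta$, $s\in(0,1]$ and
$\ell=\log m$. Outside an event of probability $O(\ell^{-10})$,
\[
\prod_{m<k\le m'}(1-K^L_k(s))
=\frac{1+2s\lambda\log m}{1+2s\lambda\log m'}\,\big(1+O(\ell^{-1/5})\big),
\]
and the same holds for $K^R$. The implied constants depend only on $\cC$ and $\theta$.
\end{lemma}

\begin{proof}
Write $K_k=K^L_k(s)$. Sums over $k$ run over $m<k\le m'$, and sums over $j$ over the
left blocks of link $k$. Let
\[
H_k=\sum_jh_s(y_{k,j}),\qquad f_k=\sum_jg(y_{k,j}).
\]
Then $H_k\le f_k$, and $f_k$ is the variable $f_k(0)$ of \eqref{F} with
$\tilde g(y)=g(-y)$ and $V_{k,j}=Y_{k,j}$.

Mark entries with probability $s$. Given $\omega$, $K_k$ is the probability that some
left block of link $k$ contains a marked fixed point, and $\E[H_k\mid\omega]$ is the
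expected number of such blocks. By Bonferroni's inequalities,
\[
0\le\E[H_k\mid\omega]-K_k\le\Delta_k,
\]
where $\Delta_k$ is the conditional expected number of pairs of left blocks of link $k$
that both contain a fixed point. Given link $k$, two blocks of sizes $n_1,n_2$ both
contain a fixed point for at most $\min(n_1,n_2)$ values of $S_{k-1}$. By \eqref{point}
this has probability at most $\min(1,C\min(n_1,n_2)/k^2)$. The minimum of two
independent copies of $|\Pi|$ exceeds $y$ with probability $O(1/y)$, so
$\E\Delta_k\le Ck^{-2}\log k$. By \eqref{onestep} and \eqref{moments}, also
$\E K_k^2\le\E f_k^2\le Ck^{-2}\log k$. Hence $\sum_k(\Delta_k+K_k^2)\le m^{-1/2}$
except with probability $O(\ell m^{-1/2})$, and then
\begin{equation}\label{logprod}
-\sum_k\log(1-K_k)=\E\Big[\sum_kH_k\,\Big|\,\omega\Big]+O(m^{-1/2}).
\end{equation}

Let $u_k=s/(1+2s\lambda\log k)$. This sequence decreases and is at most
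$\min(1,C/\ell)$. Let $\varepsilon_k$ be the part of the sum $f_k$ that comes from
those $j$ with $|\log\br{y_{k,j}}-2\log k|>\ell^{3/4}$. By Lemma \ref{hit},
\begin{equation}\label{Hf}
|H_k-u_kf_k|\le C\ell^{-1/4}u_kf_k+\varepsilon_k.
\end{equation}
We have $\E\varepsilon_k\le Ck^{-1}\exp(-\ell^{3/4}/2)$. For the terms where
$\br{y_{k,j}}$ is too large this follows from $g\le C\gamma$. For those where it is too
small, apply \eqref{point} to $S_{k-1}$, which is independent of link $k$. Thus
$\sum_k\varepsilon_k$ has $L^1$ norm at most $C\ell\exp(-\ell^{3/4}/2)$. Its $L^{2r}$
norm is at most $C_r\ell$ by Lemma \ref{sums}(ii), so interpolation gives
$\|\sum_k\varepsilon_k\|_r\le C_r/\ell$.

Summation by parts and Lemma \ref{sums}(ii) give
\[
\Big\|\sum_ku_k\Big(f_k-2\lambda\log\frac k{k-1}\Big)\Big\|_r\le C_r\ell^{-1/2}.
\]
Comparison with an integral gives
\[
\sum_k2\lambda u_k\log\frac k{k-1}=\Lambda+O(1/m),\qquad
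\Lambda=\log\frac{1+2s\lambda\log m'}{1+2s\lambda\log m}\le\log\theta.
\]
With \eqref{Hf} we conclude that $\|\sum_kH_k-\Lambda\|_r\le C_r\ell^{-1/4}$. The same
bound holds after taking the conditional expectation given $\omega$. The lemma now
follows from Markov's inequality with $r=200$ and \eqref{logprod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{count}]
The measure $\mu$ gives independent masses to disjoint intervals. By the exponential
formula for Poisson processes, for $0\le t<t'\le1$ and $q>0$,
\begin{equation}\label{laplace}
\E e^{-q\mu((t,t'])}
=\exp\left(-\int_t^{t'}\frac{q\lambda u}{1+q\lambda u}\,\frac{du}u\right)
=\frac{1+q\lambda t}{1+q\lambda t'}.
\end{equation}
In particular the total mass of $\mu$ is exponential with mean $\lambda$, so the
corollary follows from the theorem.

Let
\[
\mu^L_n=\frac1{\log n}\sum_{k=1}^{m(n)}Z^L_k\,\delta_{2\log k/\log n},
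\]
and define $\mu^R_n$ likewise. Fix $0<t<t'\le1$ and $q>0$. Apply Lemma \ref{product}
with
\[
s=1-e^{-q/\log n},\qquad m=\lfloor n^{t/2}\rfloor,\qquad
m'=\min(\lfloor n^{t'/2}\rfloor,m(n)).
\]
It shows that $\E[\exp(-q\mu^L_n((t,t']))\mid\omega]$ converges in probability to the
right side of \eqref{laplace}, and the same holds for $\mu^R_n$. By conditional
independence and bounded convergence, the masses that $\mu^L_n$ and $\mu^R_n$ give to
finitely many disjoint intervals of this form converge jointly to those given by $\mu$
and $\mu'$. By Lemma \ref{sums}(ii), the expected mass of $[0,t]$ under either measure
is at most $Ct+o(1)$. Approximating continuous functions by step functions, we obtain
$(\mu^L_n,\mu^R_n)\overset{d}{\longrightarrow}(\mu,\mu')$.

It remains to convert link numbers into positions. Let $N^L_k\le N_k$ be the total size
of the blocks that precede the holes in links $0,\dots,k$. Its increments are i.i.d.\
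and exceed $y\ge1$ with probability at least $c/\sqrt y$. With \eqref{tail} this gives,
for $0<\epsilon<1$,
\[
\P(N^L_k\le k^{2-\epsilon})\le\exp(-ck^{\epsilon/2}),\qquad
\P(N^L_k>k^{2+\epsilon})\le Ck^{-\epsilon/2}.
\]
By the Borel-Cantelli lemma along powers of two and monotonicity,
$\log N^L_k/\log k\to2$ almost surely. A fixed point counted by $Z^L_k$, $k\ge1$, has
position $i\in(N^L_{k-1},N^L_k]$ in $\sigma_{n,m(n)}$, and $i\le n/4$. So moving its
atom from $2\log k/\log n$ to $\log i/\log n$ changes the location by $o(1)$, uniformly
in $k\le m(n)$. The same applies on the right, with $n+1-i$ in place of $i$. Link $0$
adds mass $Z_0/\log n\to0$. The coupling described before \eqref{transfer} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Fix $z\in[0,1)$ and put $s=1-z$. Constants in this proof may depend on $z$. Let
\[
W_m=(\log m)^2\prod_{k=0}^m(1-K^L_k(s))(1-K^R_k(s)),
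\]
so that $\E W_m=(\log m)^2\,\E z^{Z_0+\dots+Z_m}$. Let $m\le m'\le m^2$. By Lemma
\ref{product}, outside an event of probability $O((\log m)^{-10})$,
\begin{equation}\label{W}
W_{m'}=W_m\big(1+O((\log m)^{-1/5})\big).
\end{equation}
Both variables are at most $4(\log m)^2$, so
\[
\E W_{m'}=\big(1+O((\log m)^{-1/5})\big)\E W_m+O((\log m)^{-8}).
\]
The errors are summable along $m_i=2^{2^i}$, so $\E W_{m_i}$ has a finite limit. The
same estimate for $m_i\le m'\le m_{i+1}$ shows that the whole sequence $\E W_m$
converges. Since $\log m(n)\sim\frac12\log n$, \eqref{transfer} gives
\begin{equation}\label{pgf}
\lim_{n\to\infty}(\log n)^2\,\E z^{\fp(\sigma_n)}=4\lim_{m\to\infty}\E W_m<\infty.
\end{equation}
The functions on the left are power series in $z$ with nonnegative coefficients, so
they are locally uniformly bounded in the open unit disc. By Vitali's theorem their
coefficients converge. That is, $(\log n)^2\P(\fp(\sigma_n)=k)$ has a finite limit
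$c_k$.

To show that $c_0>0$, take $z=0$. We first check that no factor of $W_m$ vanishes. Let
$\iota_M$ be the increasing permutation of size $M$. Given $\omega$, with positive
probability all left and right blocks of link $k$ equal $21[\iota_M,\iota_M]$, which
has size $2M$ and displacements $\pm M$. By (D1), the displacement of each of their
entries is then an odd multiple of $M$ plus one of finitely many numbers determined by
$\omega$. For large $M$ it is not zero. Hence $K^L_k(1)<1$ and $K^R_k(1)<1$ for every
$k$.

By the Borel-Cantelli lemma, almost surely \eqref{W} holds with $(m,m')=(m_i,m_{i+1})$
for all large $i$. So $W_{m_i}$ converges almost surely to a strictly positive limit.
Fatou's lemma and \eqref{pgf} give $c_0>0$.

Finally, if $k\ge1$ and $\sigma\in\cC_{n-k}$ is a derangement, then
$12[\iota_k,\sigma]$ has exactly $k$ fixed points. Since
$|\cC_{n-k}|/|\cC_n|\to\rho^k$, we get $c_k\ge\rho^kc_0>0$. The formula for $b_n$
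follows from \eqref{wn}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dfinite}]
We use the asymptotic method of \cite{FGS,G}. Let $Q(z)$ be the generating function in
question. By Theorem \ref{local} and \eqref{wn}, its coefficients are asymptotic to
$c\rho^{-n}n^{-3/2}(\log n)^{-2}$. The Abelian theorem for power series
\cite[Section XIII.5]{F} gives, for some $c'>0$,
\[
Q'(z)\sim c'(1-z/\rho)^{-1/2}\,|\log(1-z/\rho)|^{-2}\qquad\text{as }z\uparrow\rho.
\]
Suppose that $Q$ is D-finite. Then $Q'$ is a D-finite series with integer coefficients
and positive radius of convergence, so it is a $G$-function. By theorems of Chudnovsky
and Katz, the minimal differential equation of a $G$-function has only regular
singularities, with rational exponents (see \cite{A,G}). Near $\rho$, $Q'$ is therefore
a finite sum of terms $(1-z/\rho)^e\log^j(1-z/\rho)H(z)$, with $e$ rational, $j$ a
nonnegative integer and $H$ holomorphic. A nonzero sum of this kind is asymptotic to a
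constant multiple of $(1-z/\rho)^e|\log(1-z/\rho)|^j$ for some $e$ and some $j\ge0$.
This is a contradiction.
\end{proof}

\end{document}
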